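\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vor}{Vor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{On the Threshold for Disorder in Stealthy Ground States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study point configurations whose structure factor vanishes in a ball
around the origin. Counting constraints predicts that they have
$d(1-2\chi)$ degrees of freedom per particle, where $\chi$ measures the size
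of the ball, and suggests that disorder ends at $\chi=1/2$. We first prove
that, for a prime number of particles, at least this many degrees of freedom
are present for every $\chi<1/2$ and in every dimension $d$. We then show
that $1/2$ is not a barrier. For $4\le d\le 25$ and for all large $d$ the
ground states remain extensively degenerate beyond $1/2$, so the predicted
formula is false. In the plane and in space there are weakly mixing ground
states, hence ground states without Bragg peaks, for all $\chi<\pi/4$ and
$\chi<0.806$, respectively. To pass the value $1/2$ we confine the particles
to parallel planes and treat the sections of the ball separately.
\end{abstract}

\maketitle

\section{Introduction}

Point patterns that do not scatter at long wavelengths occur in the design
of photonic materials, in numerical integration and in the theory of
classical ground states. Crystals have this property, and simulations
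indicate that many irregular patterns have it too. A basic problem is to
decide how much freedom is left once the range of suppressed wavelengths has
been fixed.

Write $\widehat f(\xi)=\int f(x)e^{-2\pi i\ip{\xi}{x}}\,dx$, and let $B$ be
the open unit ball of $\R^d$, with volume $\omega_d$. A configuration
$X\subset\R^d$ of bounded density is \emph{stealthy} with intensity $\rho$ if
\begin{equation}\label{eq:stealthy}
\sum_{x\in X}f(x)=\rho\int_{\R^d}f
\qquad\text{for all Schwartz $f$ with }\supp\widehat f\subset B .
\end{equation}
Such configurations are ground states for the pair potentials whose Fourier
transform is positive in $B$ and zero outside \cite{Su,TZS}. They are also
sampling sets with equal frame bounds for the functions bandlimited to
$\frac12B$. The strength of the constraint is measured by
\[
\chi=\frac{\omega_d}{2d\rho}.
\]

For $N$ particles in a periodic box, \eqref{eq:stealthy} consists of about
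$2d\chi N$ real equations in $dN$ unknowns. This leaves $d(1-2\chi)$ degrees
of freedom per particle, and none for $\chi\ge1/2$. The count underlies the
numerical studies \cite{FPSS,UST} and the ensemble theory of Torquato, Zhang
and Stillinger \cite{TZS}; see \cite{Ma,MT} for recent uses. Simulations in
dimensions two and three find disordered states for $\chi<1/2$. Beyond this
value they find crystals and the stacked-slider phases of \cite{ZST}, and
both have Bragg peaks. Two questions arise.

\smallskip
\noindent\textbf{(Q1)} Is the count correct?

\noindent\textbf{(Q2)} Must a ground state with $\chi>1/2$ have Bragg peaks?
\smallskip

In dimension one the equations can be solved by Newton's identities
\cite{FPSS}. In higher dimensions we know of no proof of either inequality
in (Q1) over the range $\chi<1/2$. An underdetermined real system may well
have isolated solutions. Moreover, the implicit function theorem does not
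apply at a lattice when $\chi$ is close to $1/2$: the constraints are spread
unevenly over the Brillouin zone, and more than $d$ constraints with the same
quasi-momentum are dependent to first order.

The rigorous literature has mainly treated rigidity and bounded holes
\cite{GL,LR}. Non-periodic stealthy sets on the line go back to Kargaev
\cite{Ka}; see also \cite{KL}. Lotz and Klatt \cite{LK} constructed point
processes that are stealthy to any finite order. The closest work is that of
Bj\"orklund \cite{Bj}. He places perturbed one-dimensional lattices on
parallel lines and obtains stealthy processes with a continuous component in
their diffraction. The lines are deformed one at a time, which in the plane
restricts such constructions to $\chi\le\pi/8$. His processes all have
eigenvalues, and he records the existence of a weakly mixing example as open.

Our results are of two kinds. The first kind concerns (Q1).
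Theorem~\ref{th:main} shows that the count is a true lower bound for every
$\chi<1/2$ in every dimension, along prime values of $N$. It also shows that
the count is not an upper bound, starting in dimension four.
Theorem~\ref{th:mixing} shows that this degeneracy persists in infinite
volume, in the form of lattices perturbed by a mixing random field. The
second kind concerns (Q2), which Theorem~\ref{th:bragg} answers in the
negative, already in the plane. The table lists values below which every
$\chi$ is covered.
\[
\begin{array}{l|ccccc}
d & 2&3&4&5&8\\ \hline
\text{extensive degeneracy} & 1/2&1/2&0.526&0.526&1.014\\
\text{no Bragg peaks} & 0.785&0.806&0.872&1.052&2.029
\end{array}
\]
Both rows grow at least like a constant times $\sqrt d$.

The starting point is the analysis of sampling along parallel lines by
Gr\"ochenig, Romero, Unnikrishnan and Vetterli \cite{GRUV}. A Fourier
transform along the lines splits their problem into one problem for each
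section of the spectrum, and each of these involves only the cross-section of
the lines. They make the cross-section dense enough to resolve every section.
We make it as sparse as possible. Then many constraints in a section
coincide, and the naive count fails.

To solve the remaining equations we use the cyclic symmetry of a lattice in a
box and the Bourgin--Yang theorem, in place of the implicit function theorem.
Borsuk--Ulam theory for actions of prime order has been applied to periodic
orbits, for a different purpose, in \cite{TTY}. For (Q2) we use Clark measures
\cite{Cl} as cross-sections. Stacked configurations as such appear in
\cite{ZST,Bj}.

Section~\ref{sec:setting} makes the two questions precise.
Section~\ref{sec:planes} bounds the number of degrees of freedom, and
Section~\ref{sec:infinite} constructs ground states in infinite volume.
Section~\ref{sec:conc} lists what remains open. The proofs of three auxiliary
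lemmas are collected in Section~\ref{sec:aux}.

\bigskip
\noindent\textbf{Notation.} For a lattice $L$ we write $L^*$ for its dual,
$\lambda(L)$ for the length of a shortest non-zero vector, and $\covol L$ and
$\Vor L$ for its covolume and Voronoi cell in its linear span. By Poisson
summation, the translates of a full-rank lattice $L$ are stealthy if
$\lambda(L^*)\ge1$, and their intensity is $\covol L^*$. Let $\rho_b$ be the
least covolume of a lattice in $\R^b$ with $\lambda\ge1$, and set
\[
\kappa_d=\frac{\omega_d}{2d\,\rho_{d-1}},\qquad d\ge2 .
\]
We need the following consequences of known packing bounds.

\begin{lemma}[Lattice constants]\label{lem:const}
We have $\rho_d\le\omega_d/d$ for all $d\geq 1$. Furthermore
$\kappa_2=\pi/4$, $\kappa_3=4\pi/(9\sqrt3)$, $\kappa_4=\pi^2/(8\sqrt2)$,
$\kappa_d>1$ for $5\le d\le25$, and $\kappa_d\ge c\sqrt d$ with an absolute
constant $c>0$.
\end{lemma}

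\section{Ground states and degrees of freedom}\label{sec:setting}

Fix $\chi>0$ and put $\rho=\omega_d/(2d\chi)$. We place $N$ particles in the
torus $T=\R^d/\ell\Z^d$, where $\ell=(N/\rho)^{1/d}$. The constrained wave
vectors form the set
\[
\cK=(\ell^{-1}\Z^d\cap B)\setminus\{0\}.
\]
We write $\#\cK=2M$, so that $M/(dN)\to\chi$ as $N\to\infty$.

\begin{definition}
The set of \emph{ground states} is
\[
Z_N=\Big\{(x_1,\dots,x_N)\in T^N:\ \sum_{j=1}^Ne^{2\pi i\ip{\xi}{x_j}}=0
\text{ for all }\xi\in\cK\Big\}.
\]
It is a real algebraic set. The number of \emph{degrees of freedom per
particle} is
\[
n(\chi)=\liminf_{N\to\infty,\ N\text{ prime}}\frac{\dim Z_N}{N}.
\]
\end{definition}

A point of $T^N$ lies in $Z_N$ exactly when its periodic extension satisfies
\eqref{eq:stealthy}. The count of constraints predicts that
\begin{equation}\label{eq:count}
n(\chi)=d\,\max\{1-2\chi,\,0\}
\end{equation}
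whenever ground states exist. For small $\chi$ one half of this is elementary.

\begin{proposition}\label{prop:upper}
If $N\ge4M$, then $\dim Z_N\le dN-2M$. Hence $n(\chi)\le d(1-2\chi)$ for
$\chi<1/(4d)$.
\end{proposition}

\begin{proof}
The points of $Z_N$ at which the $2M$ real equations have independent
differentials form a manifold of dimension $dN-2M$. At any other point there
is a real trigonometric polynomial $f$ of norm one, with frequencies in $\cK$,
such that $\nabla f(x_j)=0$ for all $j$. The critical set of such an $f$ has
dimension at most $d-1$. So these points form a set of dimension at most
$2M-1+(d-1)N\le dN-2M$.
\end{proof}

For (Q2) we work in infinite volume.

\begin{definition}
A \emph{stealthy process} is a translation-invariant random subset of $\R^d$
that satisfies \eqref{eq:stealthy} almost surely. It is \emph{weakly mixing}
if the translations have no non-constant eigenfunction on the space of
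configurations.
\end{definition}

A Bragg peak is an atom of the Bartlett spectral measure, and every such atom
produces a non-constant eigenfunction. A weakly mixing process is therefore
ergodic and has no Bragg peaks.

\section{Ground states composed of parallel planes}\label{sec:planes}

We call $(L,\Gamma)$ an \emph{admissible pair} for $\chi$ if $L$ is a
full-rank lattice with $\covol L^*=\rho$ and $\lambda(L^*)>1$, and $\Gamma$ is
a subgroup of $L^*$ of rank less than $d$. Let $E=\Gamma^\perp$ and
$a=\dim E$. The points of $L$ lie on a discrete family of planes parallel to
$E$, and we shall move them only within these planes. Put
\begin{equation}\label{eq:v}
v(\Gamma)=\big|\{\xi\in B:\ |\xi|\le|\xi-\gamma|\text{ for all }
\gamma\in\Gamma\}\big|,
\qquad
\sigma(L,\Gamma)=a-\frac{v(\Gamma)}{\rho}.
\end{equation}
The main result on the dimension of the ground states reads as follows.

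\begin{thm}\label{th:main}
If $(L,\Gamma)$ is admissible and $\sigma(L,\Gamma)>0$, then
\begin{equation}\label{eq:main}
n(\chi)\ge\sigma(L,\Gamma).
\end{equation}
Such a pair exists in each of the following cases, and gives the stated bound.
\begin{itemize}
\item[(a)] If $d\ge1$ and $\chi<1/2$, then $n(\chi)\ge d(1-2\chi)$.
\item[(b)] If $d=4$ and $\chi<\chi_4:=9\pi/(31\sqrt3)=0.5265\ldots$, then
$n(\chi)\ge2(1-\chi/\chi_4)$.
\item[(c)] If $d\ge2$ and $\chi<\kappa_d/2$, then
$n(\chi)\ge1-2\chi/\kappa_d$.
\end{itemize}
\end{thm}

By (a) and Proposition~\ref{prop:upper}, formula \eqref{eq:count} holds for
$\chi<1/(4d)$. By (b), (c) and Lemma~\ref{lem:const}, it fails at
$\chi=1/2$, and on an interval beyond it, for $4\le d\le25$ and for all large
$d$.

The quantity $v(\Gamma)$ counts the constraints section by section. If
$\Gamma\neq\{0\}$ and $B_\tau=\{\eta\in E^\perp:\tau+\eta\in B\}$ is the
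section of $B$ over $\tau\in E$, then
\begin{equation}\label{eq:sections}
v(\Gamma)=\int_E|B_\tau\cap\Vor\Gamma|\,d\tau .
\end{equation}
Thus no section contributes more than $\covol\Gamma$, which is the density of
the cross-section of the planes.

\subsection{Fitting the lattice into the box}
We first replace $L$ by nearby lattices that have $N$ points in $T$. The
following lemma is proved in Section~\ref{sec:fit}.

\begin{lemma}\label{lem:fit}
Let $(L,\Gamma)$ be admissible, and write $L=A\Z^d$. For all large primes $N$
there are matrices $A_N\to A$ and admissible pairs $(L_N,\Gamma_N)$ with these
properties:
\begin{itemize}
\item[(i)] $L_N=A_N\Z^d$ contains $\ell\Z^d$ with index $N$, and $\Gamma_N$
has the same rank as $\Gamma$;
\item[(ii)] the number $m_N$ of classes of $\cK$ modulo $\Gamma_N$ satisfies
$\limsup m_N/N\le v(\Gamma)/\rho$.
\end{itemize}
\end{lemma}

\subsection{Reduction to the sections}
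Let $N$ be a large prime and $E_N=\Gamma_N^\perp$. The group
$G=L_N/\ell\Z^d\subset T$ is cyclic of order $N$. For a displacement
$u\colon G\to E_N$ put
\[
F_\xi(u)=\sum_{g\in G}e^{2\pi i\ip{\xi}{g+u(g)}},\qquad\xi\in\cK .
\]
The configuration $(g+u(g))_{g\in G}$ is a ground state if and only if
$F(u)=0$. We introduce the real vector spaces
\begin{align*}
V&=\Big\{u\colon G\to E_N:\ \sum_{g}u(g)=0\Big\},\\
W&=\big\{w\in\C^{\cK}:\ w_{-\xi}=\overline{w_\xi},\ \
w_\xi=w_{\xi'}\text{ if }\xi-\xi'\in\Gamma_N\big\},
\end{align*}
and let $h\in G$ act on them by
\[
(hu)(g)=u(g-h),\qquad (hw)_\xi=e^{2\pi i\ip{\xi}{h}}w_\xi .
\]
The second action is well defined because $\Gamma_N\subset L_N^*$.

\begin{lemma}\label{lem:reduce}
We have $\dim V=a(N-1)$ and $\dim W=m_N$. Neither space contains a non-zero
vector fixed by $G$, and $F$ is an equivariant map from $V$ to $W$.
\end{lemma}

\begin{proof}
If $\gamma\in\Gamma_N$, then $\ip{\gamma}{g}\in\Z$ and
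$\ip{\gamma}{u(g)}=0$. So $F_\xi(u)$ depends only on the class of $\xi$
modulo $\Gamma_N$, and $F(u)\in W$. Substituting $g\mapsto g+h$ in the sum
gives $F(hu)=hF(u)$. The dimensions are read off from the definitions.

A fixed vector of $V$ is constant with mean zero, hence zero. Since
$\lambda(L_N^*)>1$, no $\xi\in\cK$ belongs to $L_N^*$. Every character
$h\mapsto e^{2\pi i\ip{\xi}{h}}$ with $\xi\in\cK$ is therefore non-trivial,
and $W$ has no non-zero fixed vector.
\end{proof}

\subsection{Lower bounds for the dimension}
We use the Bourgin--Yang theorem for groups of prime order \cite{MMS}. The
existence of a zero already follows from Dold's theorem \cite{Do}.

\begin{thm}[Bourgin--Yang]\label{th:BY}
Let $G$ be cyclic of odd prime order. Let $V,W$ be real orthogonal
representations of $G$ without non-zero fixed vectors, with $\dim V>\dim W$.
Then the zero set of every continuous equivariant map from the unit sphere of
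$V$ to $W$ is non-empty and has covering dimension at least
$\dim V-\dim W-1$.
\end{thm}

\begin{proposition}\label{prop:dim}
If $a(N-1)>m_N$, then $\dim Z_N\ge aN-m_N$. In particular, if
$\Gamma=\{0\}$ and $2M<d(N-1)$, then $\dim Z_N\ge dN-2M$.
\end{proposition}

\begin{proof}
Put $k=a(N-1)-m_N$ and fix a small $r_0>0$. By Lemma~\ref{lem:reduce} and
Theorem~\ref{th:BY}, the semianalytic set
\[
Z=\{u\in V:\ F(u)=0,\ \|u\|_2\le r_0\}
\]
meets each sphere $\|u\|_2=r$, $0<r\le r_0$, in a set of dimension at least
$k-1$. These sets are fibres of the analytic function $\|u\|_2^2$, so
$\dim Z\ge k$.

Adding a constant $c\in E_N$ to $u$ multiplies $F_\xi(u)$ by
$e^{2\pi i\ip{\xi}{c}}$. Hence the map $(u,c)\mapsto(g+u(g)+c)_{g\in G}$ sends
$Z\times E_N$ into $Z_N$. It is an embedding for small $u$ and $c$, and
therefore $\dim Z_N\ge k+a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
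Inequality \eqref{eq:main} follows from Proposition~\ref{prop:dim} and
Lemma~\ref{lem:fit}(ii). It remains to choose the pairs.

(a) If $\chi<1/2$, then $\rho>\omega_d/d\ge\rho_d$ by Lemma~\ref{lem:const}.
Dilating an optimal lattice gives $L^*$ with covolume $\rho$ and
$\lambda(L^*)>1$. Take $\Gamma=\{0\}$. Then $v(\Gamma)=\omega_d$ and
$\sigma(L,\Gamma)=d(1-2\chi)$.

(b) Here $\rho=\pi^2/(16\chi)>1$. Let $H\subset\R^2$ be the hexagonal lattice
with $\lambda(H)=1$, so that $\covol H=\sqrt3/2$. For small $\varepsilon>0$
take
\[
\Gamma=(1+\varepsilon)H\times\{0\},\qquad L^*=(1+\varepsilon)H\times tH,
\]
where $t$ is determined by $\frac34(1+\varepsilon)^2t^2=\rho$. Then $t>1$, so
the pair is admissible. The hexagon $\Vor H$ lies in the unit disc, and
$\int_{\Vor H}|\eta|^2\,d\eta=5\sqrt3/72$. As $\varepsilon\to0$,
\[
v(\Gamma)\longrightarrow\int_{\Vor H}\pi(1-|\eta|^2)\,d\eta
=\frac{31\sqrt3\,\pi}{72}.
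\]
Hence $\sigma(L,\Gamma)\to2-62\sqrt3\,\chi/(9\pi)=2(1-\chi/\chi_4)$.

(c) Here $\rho=\kappa_d\rho_{d-1}/\chi>2\rho_{d-1}$. Let
$\Gamma\subset\R^{d-1}\times\{0\}$ be an optimal lattice dilated by
$1+\varepsilon$, and let $L^*=\Gamma\oplus(\rho/\covol\Gamma)\Z e_d$. The pair
is admissible for small $\varepsilon$. By \eqref{eq:sections},
$v(\Gamma)\le2\covol\Gamma$. Letting $\varepsilon\to0$ gives
$n(\chi)\ge1-2\rho_{d-1}/\rho=1-2\chi/\kappa_d$.
\end{proof}

\begin{remark}
The bound in (c) can also be reached by deforming each line separately, as in
the stacked models of \cite{ZST,Bj}. In (b) the planes cannot be treated
separately by a count of constraints. Near $\chi=1/2$ each of them carries
density about $1.42$, which is less than the value $\pi/2$ at which the planar
count becomes positive. In dimension four the bound in (b) exceeds
$4(1-2\chi)$ as soon as $\chi\ge0.476$.
\end{remark}

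\section{Ground states in infinite volume}\label{sec:infinite}

\subsection{Lattices with mixing displacements}
Theorem~\ref{th:main} does not by itself exclude that the deformations become
invisible as $N\to\infty$, for instance because they move only a few
particles. We now spend a small part of the surplus of dimension on further
equations, which force a non-trivial and mixing limit.

\begin{thm}\label{th:mixing}
Let $(L,\Gamma)$ be admissible with $\sigma(L,\Gamma)>0$, write $L=A\Z^d$, and
let $0<\delta<\lambda(L)/2$. There is a stationary random field
$u\colon\Z^d\to\R^d$ with $|u|\le\delta$ such that:
\begin{itemize}
\item[(i)] the set $\{An+u(n):n\in\Z^d\}$ is almost surely stealthy;
\item[(ii)] $\E\,u(0)=0$, and $|u(0)|\ge\delta/2$ with positive probability;
\item[(iii)] every centred square-integrable function of $u$ has an absolutely
continuous spectral measure. In particular $u$ is mixing.
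\end{itemize}
Such fields exist for every $\chi<1/2$ in every dimension, and in cases
{\rm(b)} and {\rm(c)} of Theorem~\ref{th:main}.
\end{thm}

\begin{proof}
Let $\mathcal X$ be the compact space of all maps $u\colon\Z^d\to\R^d$ with
$|u|\le\delta$, and let $S_nu=u(\cdot+n)$. Fix a sequence $(\Phi_j)_{j\ge1}$
that is dense in the unit ball of $C(\mathcal X)$. Choose
$0<\varepsilon<\min\{1,\sigma(L,\Gamma)/4\}$.

Let $N$ be a large prime, and let $G,V,W,F$ be as in
Section~\ref{sec:planes}. Through $A_N$ we identify $G$ with $\Z^d/\Pi_N$,
where $\Pi_N=\ell A_N^{-1}\Z^d$. Then
\[
\Sigma=\{u\in V:\ \max_g|u(g)|=\delta\}
\]
is a subset of $\mathcal X$. Radial projection identifies it equivariantly
with the unit sphere of $V$. We also fix an isomorphism $G\cong\Z/N\Z$, put
$\zeta=e^{2\pi i/N}$, and write
$\widehat\varphi(m)=N^{-1}\sum_g\varphi(g)\zeta^{-mg}$ for
$\varphi\colon G\to\C$.

\medskip\noindent
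\textbf{Step 1: many particles move.} Let $q=\lfloor\varepsilon N\rfloor$. For
$u\in\Sigma$ put $\psi(g)=(|u(g)|-\delta/2)_+$ and consider the equations
\begin{equation}\label{eq:extra1}
\widehat\psi(m)=0,\qquad 1\le m\le q .
\end{equation}
The left-hand sides are continuous in $u$ and transform by non-trivial
characters of $G$. The function $\psi$ is not zero. If it had at most $q$
non-zero values, \eqref{eq:extra1} would contradict the invertibility of a
Vandermonde matrix. So \eqref{eq:extra1} implies
\begin{equation}\label{eq:many}
\#\{g\in G:\ |u(g)|>\delta/2\}>q .
\end{equation}

\medskip\noindent
\textbf{Step 2: no frequency dominates.} Let
$q_j=\lfloor2^{-j}\varepsilon N\rfloor$. For each of the finitely many $j$ with
$q_j\ge1$ put $\varphi_j(g)=\Phi_j(S_gu)$. For $1\le m<N$ choose $m'$ with
$mm'\equiv1\pmod N$, and define
\[
z_{j,m}=\big(|\widehat\varphi_j(m)|-q_j^{-1/2}\big)_+
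\left(\frac{\widehat\varphi_j(m)}{|\widehat\varphi_j(m)|}\right)^{m'},
\]
with $z_{j,m}=0$ if $\widehat\varphi_j(m)=0$. This is a continuous function of
$u$. Replacing $u$ by $S_hu$ multiplies $\widehat\varphi_j(m)$ by
$\zeta^{mh}$, and hence multiplies every $z_{j,m}$ by $\zeta^h$. So the
left-hand sides of the equations
\begin{equation}\label{eq:extra2}
\sum_{m=1}^{N-1}m^s\,z_{j,m}=0,\qquad0\le s<q_j,
\end{equation}
transform by a non-trivial character. By Parseval's identity,
$\sum_m|\widehat\varphi_j(m)|^2\le1$. Thus at most $q_j$ of the numbers
$z_{j,m}$ are non-zero. By the Vandermonde argument again, \eqref{eq:extra2}
forces all of them to vanish, which means that
\begin{equation}\label{eq:flat}
|\widehat\varphi_j(m)|^2\le1/q_j,\qquad1\le m<N .
\end{equation}

\medskip\noindent
\textbf{Step 3: solving the equations.} Together, $F$ and the left-hand sides
of \eqref{eq:extra1} and \eqref{eq:extra2} form a continuous equivariant map
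from $\Sigma$ to a representation without non-zero fixed vectors. Its real
dimension is
\[
m_N+2q+2\sum_jq_j\le m_N+4\varepsilon N .
\]
For large $N$ this is less than $a(N-1)$, by Lemma~\ref{lem:fit}(ii) and the
choice of $\varepsilon$. Theorem~\ref{th:BY} gives $u_N\in\Sigma$ that
satisfies $F(u_N)=0$, \eqref{eq:many} and \eqref{eq:flat}.

\medskip\noindent
\textbf{Step 4: passing to the limit.} Let $\mu_N$ be the uniform measure on
the $N$ shifts of $u_N$. Let $\mu$ be a weak limit along a subsequence. It is
shift-invariant, and we let $u$ have law $\mu$.

Fix $f$ as in \eqref{eq:stealthy}. The sum $\sum_nf(A'n+u(n))$ is jointly
continuous in $u\in\mathcal X$ and in the invertible matrix $A'$. For
$A'=A_N$ it equals $\rho\int f$ on the support of $\mu_N$. Hence for $A'=A$ it
equals $\rho\int f$ on the support of $\mu$. This proves (i).

Under $\mu_N$ the variable $u(0)$ has mean zero. By \eqref{eq:many}, the
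closed event $|u(0)|\ge\delta/2$ has probability at least $\varepsilon$. Both
properties pass to $\mu$, which proves (ii).

Let $\nu_N$ be the uniform probability measure on the $N$ characters of $G$,
viewed as points of $\R^d/\Z^d$. Its Fourier coefficients are given by the
indicator function of $\Pi_N$. Since $\lambda(\Pi_N)\to\infty$, the measures
$\nu_N$ converge weakly to Haar measure. Under $\mu_N$, the spectral measure
of the centred version of $\Phi_j$ has mass $|\widehat\varphi_j(m)|^2$ at the
$m$-th non-trivial character and no other mass. By \eqref{eq:flat} it is at
most $(N/q_j)\,\nu_N$. The covariances of $\Phi_j$ converge along the
subsequence. So under $\mu$ the centred version of $\Phi_j$ has a spectral
density bounded by $2^j/\varepsilon$.

The functions with absolutely continuous spectral measure form a closed
subspace of $L^2(\mu)$, and the $\Phi_j$ span a dense subspace. This proves
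the first claim in (iii). Mixing follows from the Riemann--Lebesgue lemma.
\end{proof}

\subsection{Ground states without Bragg peaks}
After a uniform random translation, the sets of Theorem~\ref{th:mixing} become
stealthy processes. They stay at bounded distance from a lattice and are not
weakly mixing. We now remove all eigenvalues by an explicit construction that
is not limited by the value $1/2$.

\begin{thm}\label{th:bragg}
Let $d\ge2$ and $\chi<\kappa_d$. There is a stealthy process with parameter
$\chi$ whose realizations are uniformly discrete and relatively dense, and for
which translation along $e_d$ is mixing. In particular the process is weakly
mixing and has no Bragg peaks.
\end{thm}

By Lemma~\ref{lem:const}, $\kappa_d>1/2$ for $2\le d\le25$ and for all large
$d$.

The process will be a stack of lattices in parallel hyperplanes. Suppose that
all layers had the same density. Their heights would then form a stealthy
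process on the line, and an ergodic process of this kind always has an
eigenvalue \cite{Bj}. We therefore allow the densities to vary. The next
proposition shows that they act as weights on the cross-section.

\begin{proposition}\label{prop:layers}
Let $Y\subset\R$ be uniformly discrete, and let $(w_y)_{y\in Y}$ be bounded
positive weights with
\begin{equation}\label{eq:weighted}
\sum_{y\in Y}w_y\,g(y)=\rho\int_\R g
\qquad\text{for all Schwartz $g$ with }\supp\widehat g\subset(-1,1).
\end{equation}
For each $y\in Y$ let $X_y\subset\R^{d-1}$ be a translate of a lattice whose
dual has covolume $w_y$ and satisfies $\lambda\ge1$. Then
$X=\bigcup_{y\in Y}X_y\times\{y\}$ satisfies \eqref{eq:stealthy}.
\end{proposition}

\begin{proof}
Let $f$ be as in \eqref{eq:stealthy} and put $g(y)=\int f(x,y)\,dx$. Each
function $f(\cdot,y)$ has its spectrum in the open unit ball of $\R^{d-1}$.
Poisson summation gives $\sum_{x\in X_y}f(x,y)=w_y\,g(y)$. Only the section of
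$B$ along the last axis remains, because $\widehat g(\eta)=\widehat f(0,\eta)$.
Now apply \eqref{eq:weighted}.
\end{proof}

The cross-section is supplied by the following lemma, which is proved in
Section~\ref{sec:phase}.

\begin{lemma}[A mixing phase]\label{lem:phase}
For every $\varepsilon>0$ there are a mixing probability-preserving flow
$(T_t)_{t\in\R}$ and a random $C^1$ function
$\phi=\phi_\omega\colon\R\to\R$ such that:
\begin{itemize}
\item[(i)] $1\le\phi'\le1+\varepsilon$;
\item[(ii)] $\phi_{T_t\omega}(y)\equiv\phi_\omega(y+t)\pmod1$;
\item[(iii)] $\int g\,e^{2\pi ik\phi}=0$ for all integers $k\ne0$ and all
Schwartz $g$ with $\supp\widehat g\subset(-1,1)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:bragg}]
The hypothesis means that $\rho>\rho_{d-1}$. Choose $\varepsilon>0$ with
$\rho\ge(1+\varepsilon)\rho_{d-1}$, take $\phi$ from Lemma~\ref{lem:phase},
and put
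\[
Y=\phi^{-1}(\Z),\qquad w_y=\rho/\phi'(y).
\]
The gaps of $Y$ lie between $1/(1+\varepsilon)$ and $1$, and
$\rho_{d-1}\le w_y\le\rho$.

To verify \eqref{eq:weighted}, let $h=(g/\phi')\circ\phi^{-1}$. This function
is continuous and rapidly decreasing, and
$\int h(s)e^{2\pi iks}\,ds=\int g\,e^{2\pi ik\phi}$. By (iii), the continuous
periodic function $\sum_{j\in\Z}h(s+j)$ is constant and equal to $\int g$. Its
value at $s=0$ gives \eqref{eq:weighted}.

Let $L_0\subset\R^{d-1}$ be a lattice of covolume one with
$\lambda(L_0^*)=\rho_{d-1}^{-1/(d-1)}$. Attach to the points $y\in Y$
independent marks $s_y$, uniform in $\R^{d-1}/L_0$, and set
\[
X_y=w_y^{-1/(d-1)}(L_0+s_y).
\]
The dual lattice has covolume $w_y$ and minimum
$(w_y/\rho_{d-1})^{1/(d-1)}\ge1$. By Proposition~\ref{prop:layers}, the set
$X=\bigcup_yX_y\times\{y\}$ is stealthy. The bounds on the gaps and the
weights make it uniformly discrete and relatively dense. Its law is invariant
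under horizontal translations because the marks are uniform, and under
vertical translations by (ii).

Vertical translation of $X$ is a factor of the flow $(T_t)$ with the marks
attached. Consider two bounded functions of $\omega$ and of the marks in a
bounded interval. When one of them is translated far enough, they are
conditionally independent given $\omega$. Their correlation then equals that
of their conditional expectations, which tends to zero because $(T_t)$ is
mixing. Such functions are dense in $L^2$, so vertical translation is mixing.
An eigenfunction for all translations is an eigenfunction for the vertical
ones, and is therefore constant.
\end{proof}

\section{Conclusion}\label{sec:conc}

Below $\chi=1/2$, stealthy ground states have at least the predicted number of
degrees of freedom in every dimension, and they admit mixing deformations in
infinite volume. Above $1/2$, degeneracy can persist from dimension four on,
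and Bragg peaks can be absent from dimension two on.

Several points are not settled here. The dimension bound is proved only for
prime $N$, because Theorem~\ref{th:BY} is used for a group of prime order. We
do not know whether equality holds in \eqref{eq:count} for $d=2,3$ and
$\chi\ge1/(4d)$. In dimension three, parallel planes at unit distance give
$\sigma=2-33\chi/8$, which is positive only for $\chi<16/33$ and so does not
contradict the count. The omission of intermediate dimensions $d>25$ comes
from the packing bounds in Lemma~\ref{lem:const}.

The processes of Theorem~\ref{th:bragg} are neither isotropic nor mixing
parallel to the layers. Finally, our theorems describe the set of all ground
states. They do not identify the states that a Gibbs measure selects as the
temperature tends to zero, which are the ones observed in \cite{TZS}.

\section{Auxiliary results and their proofs}\label{sec:aux}

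\subsection{Packing bounds. Proof of Lemma~\ref{lem:const}}
The best lattice packing of balls in $\R^b$ has density
$2^{-b}\omega_b/\rho_b$. By Ball's theorem \cite{Ba} this is at least
$2(b-1)2^{-b}$ for $b\ge2$. Hence $\rho_d\le\omega_d/d$ for $d\ge2$, and
$\rho_1=1$.

The values of $\rho_1,\dots,\rho_7$ are
\[
1,\quad\frac{\sqrt3}2,\quad\frac1{\sqrt2},\quad\frac12,\quad
\frac1{2\sqrt2},\quad\frac{\sqrt3}8,\quad\frac18 ;
\]
see \cite[Chapter~1]{CS}. They give $\kappa_2,\kappa_3,\kappa_4$, and also
$\kappa_5>1.05$, $\kappa_6>1.21$, $\kappa_7>1.55$ and $\kappa_8>2.02$. The
laminated lattices of dimension $b\le24$ have centre density at least $1/32$
\cite[Chapter~6]{CS}, so $\rho_b\le2^{5-b}$. Thus
$\kappa_d\ge2^{d-7}\omega_d/d>1.4$ for $9\le d\le25$.

By Klartag's theorem \cite{Kl}, the best lattice packing has density at least
$c\,b^22^{-b}$, with an absolute constant $c>0$. Since
$\omega_d/\omega_{d-1}$ is comparable to $d^{-1/2}$, it follows that
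$\kappa_d\ge c'\sqrt d$. \qed

\subsection{Lattices in a cubic box. Proof of Lemma~\ref{lem:fit}}
\label{sec:fit}
For $d=1$ take $L_N=L$. Let $d\ge2$, and write $L^*=C\Z^d$ with
$C=(A^{\mathsf T})^{-1}$. Goldstein and Mayer \cite{GM} proved that the
sublattices of $\Z^d$ of prime index $N$, scaled by $N^{-1/d}$, become
equidistributed in the space of lattices of covolume one as $N\to\infty$. In
particular they meet any given non-empty open set for all large primes $N$.

Since $\ell^{-1}=\rho^{1/d}N^{-1/d}$, we obtain matrices $C_N\to C$ such that
$C_N\Z^d$ has index $N$ in $\ell^{-1}\Z^d$. Put
\[
A_N=(C_N^{\mathsf T})^{-1},\qquad\Gamma_N=C_NC^{-1}\Gamma .
\]
Then $L_N^*=C_N\Z^d$ has covolume $\rho$, and $\lambda(L_N^*)>1$ for large
$N$. Property (i) follows by duality.

Let $D$ be the set whose volume defines $v(\Gamma)$ in \eqref{eq:v}, and let
$D_N$ be the corresponding set for $\Gamma_N$. For $\xi\in\cK$, a shortest
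element of $\xi+\Gamma_N$ lies in $D_N\cap\ell^{-1}\Z^d$. Since $D_N$ is a
convex subset of $B$,
\[
m_N\le\#(D_N\cap\ell^{-1}\Z^d)\le\ell^d\big(|D_N|+O(1/\ell)\big).
\]
If $\xi\in B\setminus D$, then $|\xi|>|\xi-\gamma|$ for some $\gamma\in\Gamma$,
and hence $\xi\notin D_N$ for large $N$. Fatou's lemma gives
$\limsup|D_N|\le|D|$. As $\ell^d=N/\rho$, this proves (ii). \qed

\subsection{Random Blaschke products. Proof of Lemma~\ref{lem:phase}}
\label{sec:phase}
Let $R\subset\R$ be a stationary renewal process with gaps uniform on $[1,2]$.
Its gap distribution is absolutely continuous, so it is mixing under
translations \cite{DVJ}. Define
\[
\beta_R(y)=\frac1\pi\sum_{t\in R}\big(\arctan(y-t)+\arctan t\big).
\]
Then $\beta_R(0)=0$. Because $R$ is $1$-separated,
\[
0<\beta_R'(y)=\frac1\pi\sum_{t\in R}\frac1{1+(y-t)^2}\le2 .
\]
Take independent copies $R_1,R_2,\dots$ of $R$ and an independent variable
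$U$, uniform on $[0,1)$. With $P_m=2^{m+1}/\varepsilon$ set
\[
\phi(y)=U+y+\sum_{m\ge1}\beta_{R_m}(y/P_m).
\]
Property (i) holds because $\sum_m2/P_m=\varepsilon$. Let $T_t$ replace each
$R_m$ by $R_m-t/P_m$, and $U$ by $\phi(t)$ modulo $1$. This flow is a skew
product with rotations in the fibre. It preserves the probability measure and
satisfies (ii).

The function $e^{2i\arctan y}=(1+iy)/(1-iy)$ extends boundedly and
analytically to the upper half-plane. Hence $e^{2\pi i(\phi(y)-y)}$ is a
pointwise limit on $\R$ of finite Blaschke products $\Theta$. Let $g$ be as in
(iii) and $k\ge1$. Then $g(y)e^{2\pi iky}$ has its spectrum in $(0,\infty)$,
so it belongs to the Hardy space $H^1$ of the upper half-plane. Therefore
$\int g(y)e^{2\pi iky}\Theta(y)^k\,dy=0$. Dominated convergence gives (iii)
for $k\ge1$, and complex conjugation gives it for $k\le-1$.

It remains to prove mixing. Put $c_k(y)=\E\,e^{2\pi ik\beta_R(y)}$.

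\medskip\noindent
\textbf{Claim.} There is $\theta<1$ such that $|c_k(y)|\le\theta$ for all
integers $k\ne0$ and all $|y|\ge10$.

\begin{proof}[Proof of the claim]
By stationarity $c_k(-y)=\overline{c_k(y)}$, so let $y\ge10$. Let
$t_1<t_2<t_3$ be the first three positive points of $R$. Given all the other
points, $t_2$ is uniform on an interval $J\subset[1,4]$ of length
$1-|t_3-t_1-3|$. This length is at least $1/2$ with probability $3/4$.

The point $t_2$ contributes $h(t_2)$ to $\beta_R(y)$, where
$h(t)=\frac1\pi(\arctan(y-t)+\arctan t)$. On $[1,4]$ we have $0<h<1$ and
\[
h'\ge\frac1\pi\Big(\frac1{17}-\frac1{37}\Big)>\frac1{100}.
\]
So when $|J|\ge1/2$, the conditional law of $h(t_2)$ is carried by $(0,1)$ and
has density at most $200$.

For any $\alpha$, the set of $s\in(0,1)$ with
$\cos(2\pi ks-\alpha)>\cos(\pi/400)$ has measure $1/400$. Its conditional
probability is thus at most $1/2$. It follows that the conditional expectation
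of $e^{2\pi ikh(t_2)}$ has modulus at most $\frac12(1+\cos(\pi/400))$ when
$|J|\ge1/2$. This proves the claim.
\end{proof}

The functions $\Psi(R_1,\dots,R_n)\,e^{2\pi ikU}$, with $\Psi$ bounded and
$k\in\Z$, span a dense subspace of $L^2$. Consider the correlation at time $t$
of two such functions, with the same $n$ and with frequencies $k$ and $k'$. If
$k\ne k'$, integration over $U$ shows that it vanishes. If $k=k'=0$, it
converges to the product of the means, since a finite product of mixing flows
is mixing. If $k=k'\ne0$, the independence of the $R_m$ bounds its modulus by
a constant times
\[
\prod_{m>n}|c_k(t/P_m)|\le\theta^{\#\{m>n:\ 10P_m\le|t|\}},
\]
and this tends to zero as $|t|\to\infty$. Hence the flow is mixing. \qed

\end{document}
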